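\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\prt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\gm}{\gamma}
\newcommand{\dlt}{\delta}
\newcommand{\ka}{\kappa}

\begin{document}

\begin{center}
{\Large{\bf Double-Well Optical Lattices with Mesoscopic Disorder
beyond the Mean-Field Approximation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
An insulating double-well optical lattice with mesoscopic disorder is studied
without decoupling its pseudospin correlations. The dimensionality and the
range of the ordering interactions are arbitrary. For negligible tunneling,
any external field, and a disorder parameter $0<u\le 1/6$, it is proved that
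the pure state is destroyed at a single temperature, by a first-order
transition, and that the field strictly raises this temperature. For
sufficiently weak disorder, the weight of the ordered phase jumps from $1$
exactly to $1/2$. In a strong field, both the tunneling and the disorder
parameter are allowed to be arbitrary. An explicit criterion then decides
whether there is one first-order transition or two second-order ones. The
criterion contains a correlation term absent from mean-field theory. Strong
disorder also produces a reentrant transition, at which the pure state is
restored by heating.
\end{abstract}

\section{Introduction}

Cold atoms in optical lattices realize many-body models whose geometry and
couplings can be chosen by the experimentalist [1,2]. When every site is a
double well [3,4], an insulating lattice keeps a two-level degree of freedom
per atom. It is described by pseudospins, with the population imbalance of the
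wells serving as an order parameter [5].

Such a lattice can contain randomly located mesoscopic regions of a competing
phase. In the theory of heterophase fluctuations [6], averaging over these
regions gives an effective Hamiltonian depending on the phase weights $w$ and
$1-w$, which are found by minimizing the free energy. Yukalov and Yukalova
applied this theory to double-well lattices, first in zero field [7] and then
in an external field $h$ [8]. In Ref.~[8], the mean-field equations were solved
numerically for vanishing tunneling and a disorder parameter $u\le1/2$. A
first-order transition from $w=1$ to $w=1/2$ was found, at a temperature
growing with $h$. The region $u>1/2$ was left open, as calling for a treatment
better than the mean-field one.

Later studies of heterophase ferroelectrics [9] and ferromagnets [10] in
external fields also rest on mean-field decouplings. The subject is reviewed
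in Refs.~[11,12]. Apart from long-range limits and the zero-field square
lattice, where Onsager's solution is available (see Ref.~[11]), we know of no
exact results for this model. It has therefore been unclear whether the
transition of Ref.~[8] survives in a lattice with interactions of finite range.

The present paper has two purposes. The first is to prove the existence of this
transition and its dependence on the field, for all homogeneous lattices with
ordering interactions and for $u\le1/6$. The second is to find, in a strong
field, what happens for arbitrary $u$ and arbitrary tunneling. Section 2
defines the model. In Sec.~3, we obtain a differential inequality for the exact
correlation functions. It is used in Sec.~4 to prove the first-order
transition. Section 5 shows that, for weak disorder, the transition leads
directly to $w=1/2$. Section 6 treats the quantum lattice in a strong field.
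Sections 4 to 6 each end with a statement of what has been proved. The results
and their limitations are discussed in Sec.~7.

The Planck and Boltzmann constants are set to one.

\section{Heterophase Double-Well Optical Lattice}

We take the effective Hamiltonian of Ref.~[8], with a uniform field and, as in
the calculations there, without the interaction between the $x$ components of
pseudospins. A phase of weight $v$ is described by
\be
\label{ham}
H(v)=vE_0-v\sum_j\left(\Omega S_j^x+H_0S_j^z\right)
+v^2\sum_{i\ne j}\left(\frac12 A_{ij}-I_{ij}S_i^zS_j^z\right).
\ee
The mixture consists of two such phases, with $v=w$ and $v=1-w$. Energy and
temperature are measured in units of $I=\sum_jI_{ij}$, and
$$
u=\frac{1}{NI}\sum_{i\ne j}A_{ij}>0\;,\qquad h=\frac{H_0}{I}\ge0\;,\qquad
\om=\frac{\Omega}{I}\ge0\;,\qquad J_{ij}=\frac{I_{ij}}{I}\;.
$$
We assume only that the $N$ sites are equivalent under the lattice symmetry,
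as they are for periodic boundary conditions, and that
\be
\label{J}
J_{ij}=J_{ji}\ge0\;,\qquad J_{ii}=0\;,\qquad\sum_jJ_{ij}=1\;.
\ee
An important characteristic of the lattice will be
\be
\label{gamma}
\gm\equiv\sum_jJ_{ij}^2\le1\;.
\ee
For nearest-neighbor interactions, it is the inverse coordination number. It
tends to zero in the long-range limit.

Let $\sg_j^\alpha=2S_j^\alpha$, let ${\rm tr}$ be the trace over all
pseudospin states, normalized by ${\rm tr}\,1=1$, and define
\be
\label{P}
P(K,B,B_x)=\frac1N\ln{\rm tr}\exp\Big(KX+B\sum_j\sg_j^z+B_x\sum_j\sg_j^x\Big),
\qquad X=\frac12\sum_{ij}J_{ij}\sg_i^z\sg_j^z\;.
\ee
For a phase of weight $v$,
\be
\label{KB}
K=kv^2\;,\qquad B=kvh\;,\qquad B_x=kv\om\;,\qquad k\equiv\frac1{2T}\;,
\ee
and we write $\psi(v)=TP(K,B,B_x)$, so that $\psi(0)=0$. Up to a term
independent of $w$, the exact free energy per site is
\be
\label{G}
G(w)=\frac u2\left[w^2+(1-w)^2\right]-\psi(w)-\psi(1-w)\;.
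\ee
Hence
\be
\label{diff}
G(w)-G(1)=\Delta(w)-uw(1-w)\;,\qquad
\Delta(w)\equiv\psi(1)-\psi(w)-\psi(1-w)\;.
\ee

An {\it equilibrium weight} is an absolute minimizer of the continuous function
(\ref{G}). By symmetry, we take $1/2\le w\le1$. The state with $w=1$ is called
{\it pure}, and that with $w=1/2$, {\it degenerate}. Note that $G(1)$ is the
limit of $G(w)$ as $w\to1$. It differs by $T\ln2$ from the one-component free
energy used for comparison in Ref.~[10].

We keep $N$ finite. All constants below are independent of $N$ and of the
matrix $J$, so the jumps of $w$ that we find do not shrink in the thermodynamic
limit.

\section{Correlations of Atomic Imbalance}

In Secs.~3 to 5, we set $\om=0$, as in the numerical part of Ref.~[8], and write
$\sg_j=\sg_j^z=\pm1$. Averages refer to a phase of weight $v>0$. The local
fields are
$$
\theta_i=\sum_jJ_{ij}\sg_j\;,\qquad\vp_i=B+K\theta_i\;,
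$$
and we need the averages
$$
s=\lgl\sg_i\rgl\;,\qquad\ep=\lgl\sg_i\theta_i\rgl\;,\qquad
\Theta=\lgl\theta_i^2\rgl\;,
$$
$$
M_{ij}=\lgl\sg_i\sg_j\rgl\;,\qquad C_{ij}=M_{ij}-s^2\;,\qquad
\chi=\sum_jC_{ij}\;.
$$
Here $s$ is the atomic imbalance. Subscripts of $P$ will denote derivatives, so
that $2P_K=\ep$, $P_B=s$, and $P_{BB}=\chi$.

Three standard facts will be used. First, by the Griffiths inequalities [13],
products of spins have nonnegative averages and nonnegative covariances. Their
averages thus increase with the couplings and the field, and hence with $v$. In
particular,
\be
\label{grif}
s\ge\tanh B\;,\qquad s^2\le\ep\;,\qquad\chi\ge1-s^2\;,\qquad
\ep\ge\sum_jJ_{ij}\tanh(KJ_{ij})\ge\gm\tanh K\;.
\ee
Second, by the Callen identity [14], $\sg_i$ can be replaced by $\tanh\vp_i$
when it is averaged with a function of the other spins. Third, the Gibbs
variational principle, with a product trial state of imbalance $y$, gives
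\be
\label{var}
P\ge\frac12Ky^2+By-\Lambda(y)\;,\qquad
\Lambda(y)=\frac{1+y}2\ln(1+y)+\frac{1-y}2\ln(1-y)\;.
\ee
We note that $\Lambda(0.9)<0.495$.

We also recall the mean-field upper bounds [15]. Multiply the field and all
couplings at site $i$ by $\lambda\in[0,1]$, and let $F=1$ or $F=\sg_l$ with
$l\ne i$. The average $\lgl\sg_iF\rgl_\lambda$ vanishes at $\lambda=0$. By the
Griffiths inequalities, its derivative is at most
$\lgl F\vp_i\rgl_\lambda\le\lgl F\vp_i\rgl$. Therefore
\be
\label{mf}
s\le B+Ks\;,\qquad M_{il}\le Bs+K(JM)_{il}\quad(l\ne i)\;.
\ee

When $v$ varies, the ratio $\ka\equiv B^2/K=kh^2$ stays constant. It is then
natural to consider $\Pi(K)\equiv P(K,\sqrt{\ka K},0)$ and the functions
\be
\label{fgp}
f\equiv2\,\frac{d\Pi}{dK}=\ep+\mu\;,\qquad\mu\equiv\frac{Bs}K\;,\qquad
g\equiv f-\ka\;,\qquad p\equiv\frac{df}{dK}\;.
\ee
When an argument of these functions is shown, it is the weight $v$. We have
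$g(0)=0$ and
\be
\label{dpsi}
2\psi'=vf=v\ep+hs\;,\qquad2\psi''=f+2Kp\;,
\ee
\be
\label{p}
p=2P_{KK}+\frac{2B}KP_{KB}+\frac{B^2\chi-Bs}{2K^2}\;.
\ee
The first bound (\ref{mf}) says that
\be
\label{mu}
g-\ep=\mu-\ka\le K\mu\;.
\ee

The derivative $NP_{KK}$ is a sum of nonnegative covariances of pairs of bonds.
Keep only the pairs having a common site. Since two bonds share at most two
sites, this part is at least half the sum over $i$ of the variances of
$\sg_i\theta_i$. In $NP_{KB}$, keep only the covariances of a bond with its own
ends, which sum to the covariances of $\sg_i\theta_i$ with $\sg_i$. This gives
\be
\label{cov}
2P_{KK}\ge\Theta-\ep^2>0\;,\qquad P_{KB}\ge s(1-\ep)\;.
\ee
Inserting these bounds and $\chi\ge1-s^2$ into Eqs.~(\ref{dpsi}) and (\ref{p}),
we obtain
\be
\label{psi2}
2\psi''\ge\ep+\ka(1-s^2)
\ee
and
\be
\label{plow}
p\ge\Theta-\ep^2+2\mu(1-\ep)-\frac{\mu^2}2-\frac{g-\ep}{2K}\;.
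\ee
In view of Eq.~(\ref{mu}), the latter implies
\be
\label{ppos}
p>0\qquad\mbox{whenever}\qquad4\ep+\mu\le3\;.
\ee

It remains to eliminate $\Theta$. For all real $\vp$,
$$
\vp^2\ge\vp\tanh\vp+\frac13(\vp\tanh\vp)^2\;.
$$
Indeed, this is the inequality ${\rm artanh}\,y\ge y/(1-y^2/3)$ for
$y=|\tanh\vp|$, which holds term by term in powers of $y$. Now
$\lgl\vp_i\tanh\vp_i\rgl=\lgl\sg_i\vp_i\rgl=Kf$, while
\be
\label{phi2}
\lgl\vp_i^2\rgl=K\ka+K^2(\Theta+2\mu)\;.
\ee
Averaging and using the Jensen inequality, we get
$K(\Theta+2\mu)\ge g+Kf^2/3$. Then Eq.~(\ref{plow}) yields
\be
\label{key}
K\,\frac{dg}{dK}=Kp\;\ge\;\frac{g+\ep}2-
K\left(\frac23\,\ep^2+\frac43\,\ep\mu+\frac16\,\mu^2\right).
\ee
This inequality holds at all temperatures and fields, and does not contain the
matrix $J$. It replaces the mean-field equations in what follows.

\section{Nucleation of Mesoscopic Disorder}

Let $0<u\le1/6$, and suppose that $w<1$ is an equilibrium weight. Our plan is
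to show that the correlations in such a state are weak, and then that weak
correlations make $G$ concave at any stationary point close to $w=1$.

If $w>1/2$, the condition $G'(w)=0$ reads
\be
\label{stat}
u(2w-1)=\psi'(w)-\psi'(1-w)\;.
\ee
Since $\ep$ and $s$ increase with $v$, Eq.~(\ref{dpsi}) gives $\ep(w)\le2u$.
Also, $u$ is the mean of $\psi''$ over $[1-w,w]$, so Eq.~(\ref{psi2}) gives
$\ka(1-2u)\le2u$. If $w=1/2$, both bounds follow from Eq.~(\ref{psi2}) and the
stability condition $u\ge\psi''(1/2)$. Thus, for all $v\le w$,
\be
\label{apriori}
s^2\le\ep\le2u\le\frac13\;,\qquad\ka\le3u\le\frac12\;.
\ee
For $s^2\le1/3$, one has $B\le{\rm artanh}\,s\le8s/7$. Together with
Eq.~(\ref{mu}), this leads to
\be
\label{87}
K\mu\le\frac87\,\ep\;,\qquad\ka\le\frac87\,\mu\;,\qquad
g\le\frac{15}7\,\ep\;,\qquad\mu\le\frac12+\frac8{21}<1\;.
\ee
By Eq.~(\ref{ppos}), $p>0$ for $0<v\le w$. So $f$ increases and $g$ is positive
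there.

Condition (\ref{stat}) can be written as
$$
(2w-1)\,[2u-f(w)]=(1-w)\,[f(w)-f(1-w)]\;,
$$
whose right-hand side is positive. For $w=1/2$, we have
$2u\ge2\psi''(1/2)>f(1/2)$. In both cases,
\be
\label{f2u}
f(v)<2u\le\frac13\qquad(v\le w)\;.
\ee

We now show that
\be
\label{59}
Kp>\frac59\,g\qquad(0<v\le w)\;.
\ee
From Eqs.~(\ref{key}) and (\ref{87}),
$$
Kp-\frac59\,g\ge\ep\left(\frac8{21}-E\right),\qquad
E\equiv\frac23\,K(f+\mu)+\frac4{21}\,\mu\;.
$$
For $K\le2/3$, the bounds $\mu\le f\le1/3$ give $E\le8/27+4/63<8/21$, as
required. Suppose that Eq.~(\ref{59}) first fails at some $K>2/3$. At this
point,
\be
\label{E}
E\le\frac29\,K+\left(\frac23+\frac27\right)K\mu\le\frac29\,K+K\mu\;.
\ee
Up to this point, $g/\sqrt K$ increases with $K$. Integrating Eq.~(\ref{fgp}),
we thus have
$$
\Pi\le\frac{K\ka}2+\frac{Kg}3=\frac{Kf}3+\frac{K\ka}6
\le\frac K9+\frac4{21}\,K\mu\;.
$$
On the other hand, Eq.~(\ref{var}) with $y=0.9$, and $B\ge\sqrt3\,Bs=\sqrt3\,K\mu$,
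give
$$
\Pi>0.405\,K+0.9\sqrt3\,K\mu-0.495\;.
$$
Hence $0.293\,K+1.36\,K\mu<0.495$. Multiplying by $0.76$ and comparing with
Eq.~(\ref{E}), we find $E<0.377<8/21$. This contradiction proves
Eq.~(\ref{59}).

At a stationary point $w>1/2$, eliminating $u$ by means of Eq.~(\ref{stat})
gives
$$
G''(w)=\frac{g(w)-g(1-w)}{2(2w-1)}-Kp\,\Big|_{v=w}-Kp\,\Big|_{v=1-w}
<g(w)\left[\frac1{2(2w-1)}-\frac59\right].
$$
For $w\ge19/20$, this is negative, which is impossible at a minimum. So every
equilibrium weight satisfies
\be
\label{gap}
w=1\qquad\mbox{or}\qquad\frac12\le w<\frac{19}{20}\;.
\ee

Next, we find the temperatures at which each case occurs. For an equilibrium
weight $w<1$, Eqs.~(\ref{dpsi}) and (\ref{f2u}) give $\psi(v)<uv^2/2$ for
$v\le w$. Then $G(w)>0$, and $G(w)\le G(1)$ requires
\be
\label{psi1}
\psi(1)<\frac u2\;.
\ee
Equation (\ref{var}) gives $\psi(1)>0.2025+0.45\,h-0.495\,T$. Consequently, a
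state other than the pure one can occur only for
\be
\label{Tlow}
T>0.24+0.9\,h\;.
\ee

Define
$$
\Phi(T)=\min_{1/2\le w\le19/20}\,[G(w)-G(1)]\;.
$$
By Eq.~(\ref{gap}), the pure state is the only equilibrium state if $\Phi>0$,
and is not an equilibrium state if $\Phi<0$. We have $\Phi>0$ when
Eq.~(\ref{Tlow}) is violated. We have $\Phi<0$ at high temperature, because
$\psi\to0$ as $T\to\infty$.

Consider a zero of $\Phi$, and any $w$ attaining the minimum. Then both $w$ and
$1$ are equilibrium weights, and $\Delta(w)=uw(1-w)$. Since $\psi'(0)=0$, the
condition $G'(1)\le0$ means that $f(1)\ge2u$. Differentiating $\psi=TP$ gives
$$
T\,\frac{\prt\psi}{\prt T}=\psi-\frac{v^2f+vhs}4\;,
$$
so that
$$
T\,\frac{\prt\Delta}{\prt T}=uw(1-w)
-\frac14\left[f(1)-w^2f(w)-(1-w)^2f(1-w)\right]-\frac h4\,\Sigma\;,
$$
where
$$
\Sigma\equiv s(1)-ws(w)-(1-w)s(1-w)\ge0\;.
$$
By Eq.~(\ref{f2u}), the square bracket exceeds $4uw(1-w)$. Therefore
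$\prt\Delta/\prt T<0$, which means that the state $w$ has a higher entropy than
the pure state. As this holds for the whole compact set of minimizers, $\Phi$
changes sign from plus to minus at each of its zeros. Hence it has exactly one
zero.

Finally, $\prt\Delta/\prt h=\Sigma/2$, which is positive for $h>0$ and $w<1$,
since $s$ then strictly increases with $v$. Thus $\Phi$ strictly increases with
$h$. By Eq.~(\ref{diff}), it strictly decreases with $u$. We come to the
following conclusion.

\vskip 2mm
{\bf Result 1.} {\it Let $\om=0$, $h\ge0$, and $0<u\le1/6$. For every lattice of
Sec.~2, there is a temperature $T_0>0.24+0.9\,h$ such that the pure state is the
only equilibrium state for $T<T_0$, while all equilibrium weights are less than
$19/20$ for $T>T_0$. At $T_0$, the pure state coexists with a state of higher
entropy having $w<19/20$, so that the transition is of first order. The
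temperature $T_0$ strictly increases with $h$ and strictly decreases with $u$.}
\vskip 2mm

In Ref.~[8], the imbalance of the second phase is required to vanish together
with the field. Here this holds automatically. Indeed, for $T\ge T_0$ the second
phase has $K\le1/(8T)<0.53$, and Eq.~(\ref{mf}) gives $s\le B/(1-K)$.

\section{Lattice with Weak Disorder}

We now show that, for small $u$, no weight in the interval $1/2<w<19/20$ can be
an equilibrium one. Assume that there is such a weight. The idea is to compare
the lattice with a Gaussian model, for which intermediate weights are always
unfavorable.

Equation (\ref{psi1}) says that $\Pi(k)<ku$. Then Eq.~(\ref{var}) gives
$y^2/2-\Lambda(y)/k<u$ for all $y$. Since $\Lambda(y)\simeq y^2/2$ at small $y$,
this forces $k<1.01$ once $u$ is below an absolute constant. By
Eq.~(\ref{grif}),
$$
\Pi(k)\ge P(k,0,0)\ge\frac\gm2\ln\cosh k\ge\frac{\gm k^2}6\;.
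$$
With Eq.~(\ref{apriori}), we get
\be
\label{eta}
\eta\equiv\ka+k\gm\le9u\;.
\ee
Fix $v_1=0.97$. For $v\le v_1$, we have $K<0.96$. In this section, the constants
implied by $O(\cdot)$ are absolute.

Let $\tau$ denote the trace of an $N\times N$ matrix divided by $N$. The
eigenvalues of $J$ lie in $[-1,1]$, and $\tau(J)=0$, $\tau(J^2)=\gm$. The
Gaussian model is defined by
$$
\Pi_G=-\frac12\,\tau\left[\ln(1-KJ)\right]+\frac{\ka K}{2(1-K)}\;.
$$
The related functions are $\psi_G=T\Pi_G$ and
$$
g_G=\tau(W)+\frac\ka{(1-K)^2}-\ka\;,\qquad
p_G=\tau(W^2)+\frac{2\ka}{(1-K)^3}\;,\qquad W\equiv\frac J{1-KJ}\;.
$$
We need two estimates,
\be
\label{two}
p\le p_G\quad(v\le v_1)\;,\qquad\quad g_G(v_1)-g(v_1)=O(k\eta^2)\;.
\ee

To prove the first, we use the Griffiths-Hurst-Sherman inequality [16], by which
$C_{ij}$ is nonincreasing in $B\ge0$. It implies $B\chi\le s$. Iterating
Eq.~(\ref{mf}) at zero field, we also get, entry by entry,
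\be
\label{C}
0\le C\le(1-KJ)^{-1}\;,\qquad\chi\le\frac1{1-K}\;,\qquad s\le\frac B{1-K}\;.
\ee
Take an independent copy $\sg'$ of the spins, and put
$t_i=(\sg_i+\sg_i')/\sqrt2$ and $q_i=(\sg_i-\sg_i')/\sqrt2$. The Lebowitz
inequality [17] states that a product of the $t_i$ and a product of the $q_i$
have nonpositive covariance. We have
$$
\sg_i\sg_j-\sg_i'\sg_j'=t_iq_j+q_it_j\;,\qquad
\lgl t_i\rgl=\sqrt2\,s\;,\qquad\lgl t_it_j\rgl=C_{ij}+2s^2\;,\qquad
\lgl q_iq_j\rgl=C_{ij}\;.
$$
Denoting covariances by a semicolon, we find
$$
\lgl\sg_i\sg_j;\sg_l\rgl\le s\,(C_{il}+C_{jl})\;,
$$
$$
\lgl\sg_i\sg_j;\sg_l\sg_n\rgl\le C_{il}C_{jn}+C_{in}C_{jl}
+s^2(C_{il}+C_{in}+C_{jl}+C_{jn})\;.
$$
Summation gives $P_{KB}\le s\chi$ and $2P_{KK}\le\tau(JCJC)+2s^2\chi$. The last
term of Eq.~(\ref{p}) is nonpositive, so Eq.~(\ref{C}) yields $p\le p_G$.

To prove the second estimate, set $v=v_1$, $r_i=\vp_i-\tanh\vp_i$, and
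$R_{il}=\lgl r_i\sg_l\rgl$. The Callen identity gives
$$
(1-K)s=B-\lgl r_i\rgl\;,\qquad
[(1-KJ)M]_{il}=\left(1-\lgl\tanh^2\vp_i\rgl\right)\dlt_{il}+Bs-R_{il}\;.
$$
Using $\ep=\tau(JM)$, we obtain the identity
\be
\label{id}
g_G-g=\lgl\tanh^2\vp_i\rgl\,\tau(W)+\frac{B\lgl r_i\rgl}{K(1-K)^2}+\tau(WR)\;.
\ee
By Eq.~(\ref{C}), $\mu=O(\ka)$ and $\Theta=\tau(JCJ)+s^2=O(\gm+k\ka)$. Hence
$\Theta=O(\eta/k)$, and Eq.~(\ref{phi2}) gives $\lgl\vp_i^2\rgl=O(k\eta)$.
Newman's inequality [18] states that, in a zero-field ferromagnet, the even
moments of a positive linear combination of spins do not exceed the Gaussian
moments with the same variance. Representing $B$ as a coupling to one additional
spin, we get $\lgl\vp_i^6\rgl\le15\lgl\vp_i^2\rgl^3$. Since
$|r_i|\le|\vp_i|^3/3$, it follows that $\lgl r_i^2\rgl=O(k^3\eta^3)$.
Furthermore,
$$
\tau(W)\le\frac{K\gm}{1-K}=O(\eta)\;,\qquad
\frac BK=O\left(\sqrt{\frac\eta k}\,\right),\qquad
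|\tau(WR)|\le\frac{\sqrt{\lgl r_i^2\rgl\,\Theta}}{1-K}\;,
$$
the last bound being the Cauchy-Schwarz inequality. So each term of
Eq.~(\ref{id}) is $O(k\eta^2)$, which completes the proof of Eq.~(\ref{two}).

Introduce $x=(2w-1)^2$ and $x_1=(2v_1-1)^2$, so that $0<x<0.81$ and $x_1>0.88$.
For a function $F(v)$, define the linear functional
$$
\Gamma[F]=\frac x{x_1}\,[F(v_1)+F(1-v_1)]
+2\left(1-\frac x{x_1}\right)F\left(\frac12\right)-F(w)-F(1-w)\;.
$$
The first term of Eq.~(\ref{G}) is linear in $x$. Hence an equilibrium weight,
being no worse than $v_1$ and $1/2$, must satisfy $\Gamma[\psi]\le0$.

The sum $w^{2n}+(1-w)^{2n}$ is a polynomial in $x$ with nonnegative
coefficients, so $\Gamma[v^{2n}]\ge0$. In particular,
$\Gamma[v^4]=x(x_1-x)/8$. The expansion of $\psi_G$ in powers of $v^2$ has
nonnegative coefficients, that of $v^4$ being $k(\gm+2\ka)/8$. Thus
\be
\label{GG}
\Gamma[\psi_G]\ge\frac{k(\gm+2\ka)}{64}\,x(x_1-x)\ge10^{-3}\,xk\eta\;.
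\ee
By the Taylor formula in the variable $v^2$,
$$
\psi_G(v)-\psi(v)=\frac k4\int_0^{v_1^2}(v^2-t)_+\,
\left[p_G(\sqrt t)-p(\sqrt t)\right]dt\qquad(v\le v_1)\;.
$$
The function $F(v)=(v^2-t)_+$ is convex and nonnegative, and
$F(v_1)+F(1-v_1)\le1$. Therefore $\Gamma[F]\le x/x_1$. Both estimates
(\ref{two}) now give
$$
\Gamma[\psi_G-\psi]\le\frac x{4x_1}\,[g_G(v_1)-g(v_1)]=O(xk\eta^2)\;.
$$
In view of Eqs.~(\ref{eta}) and (\ref{GG}), $\Gamma[\psi]>0$ for sufficiently
small $u$. This contradicts the assumption that $w$ is an equilibrium weight.

\vskip 2mm
{\bf Result 2.} {\it There is an absolute constant $u_1>0$ such that, for $\om=0$,
$0<u\le u_1$, every $h\ge0$, and every lattice of Sec.~2, the equilibrium weight
is $w=1$ for $T<T_0$ and $w=1/2$ for $T>T_0$.}

\section{Lattice with Tunneling in a Strong Field}

We return to the quantum Hamiltonian (\ref{ham}) and allow any $u>0$. Define
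\be
\label{rho}
\rho=\sqrt{h^2+\om^2}\;,\qquad c=\frac{h^2}{\rho^2}\;.
\ee
By a strong field, we mean large $\rho$. The estimates of this section refer to
$\rho\to\infty$ at fixed $u$. They are uniform in $c\in[0,1]$, in the lattice,
and in the temperature within each of the three ranges considered below.

We start with intermediate temperatures. For noninteracting pseudospins, $\psi$
is equal to $\psi_0(v)=T\ln\cosh(v\rho/2T)$. The function $P$ is convex, and
$\|X\|\le N/2$. Hence
\be
\label{semi}
|\psi-\psi_0|\le\frac{v^2}4\;,\qquad\psi''\ge-\frac12\;.
\ee
So $\Delta(w)+w(1-w)/2$ is concave in $w$. It vanishes at $w=1$, and at $w=1/2$
it is at least $\psi_0(1)-2\psi_0(1/2)-1/4$. This gives
\be
\label{mid}
G(w)-G(1)\ge(1-w)\left[2T\ln\left(1+\tanh^2\frac\rho{4T}\right)-u-1\right].
\ee
Since $\ln(1+\tanh^2y)\ge0.4\min(1,y^2)$, the pure state is the only equilibrium
state for
\be
\label{range}
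2(u+1)\le T\le\frac{\rho^2}{32(u+1)}\;.
\ee

Above this range, $\ka\equiv k\rho^2\le16(u+1)$ and $k=O(\rho^{-2})$, so that all
the arguments of $P$ are small. The function $P$ is analytic, with $|P|\le\ln2$,
in the complex domain $|K|+|B|+|B_x|<1/8$. This is a standard consequence of the
cluster expansion [19], and we recall the argument to show its uniformity.

Write the exponent in Eq.~(\ref{P}) as a sum of site and bond terms $V_Y$, for
which $\sum_{Y\ni i}\|V_Y\|\le1/8$. Let $Z_L$ be the normalized partition
function of a set of sites $L$. Expanding the exponential and separating the
terms connected to a site $i$, we have
$$
Z_L=Z_{L\setminus i}+\sum_{i\in S\subset L}Q(S)\,Z_{L\setminus S}\;.
$$
Here $|Q(S)|$ is at most the sum of $\prod_Y\|V_Y\|^{n_Y}/n_Y!$ over connected
collections of terms with union $S$, where $n_Y$ are the multiplicities. A
collection of $n$ terms covers at most $n+1$ sites. Let $a_n$ be the sum of
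$\prod_Y(2\|V_Y\|)^{n_Y}/n_Y!$ over connected collections of at most $n$ terms
attached to a given site, the empty one included. Removing the terms that
contain this site leaves connected collections attached to their other ends.
Thus $a_{n+1}\le\exp(a_n/4)$, whence $a_n\le3/2$ and
$\sum_S|Q(S)|\,2^{|S|-1}\le1/2$. Induction on the size of $L$ now gives
$|Z_L/Z_{L\setminus i}-1|\le1/2$, as needed.

Rotations of the pseudospins show that $P$ is even in $B$ and in $B_x$. The terms
of first and second degree in $K$, $B^2$, and $B_x^2$ are
$$
P=\frac{B^2+B_x^2}2-\frac{(B^2+B_x^2)^2}{12}+\frac{KB^2}2+\frac{\gm K^2}4+\ldots
$$
Indeed, the first two terms come from free pseudospins, the third from the
average of $X$ over them, and the fourth from ${\rm tr}\,X^2=N\gm/2$. Therefore
\be
\label{exp}
\psi(v)=\frac{\ka v^2}4+\frac{k{\cal D}v^4}8+O(k^2)\;,\qquad
{\cal D}\equiv\gm+2c\ka-\frac{\ka^2}3\;.
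\ee
The remainder is $k^2$ times a uniformly bounded analytic function of $v$, $k$,
$kh^2$, and $k\om^2$, so it can be differentiated by the Cauchy formula. Being
even in $2w-1$, the function $G$ is analytic in $x=(2w-1)^2\in[0,1]$. Using
$w^4+(1-w)^4=(1+6x+x^2)/8$, we find
\be
\label{Xi}
\Xi\equiv\frac8k\,\frac{\prt G}{\prt x}
=4uT-\rho^2-\frac{3+x}4\,{\cal D}+O(k)\;,
\ee
with the derivatives
\be
\label{dXi}
\frac{\prt\Xi}{\prt x}=-\frac{\cal D}4+O(k)\;,\qquad
\frac{\prt\Xi}{\prt T}=4u+O(k)\;,\qquad
\frac{\prt\Xi}{\prt(h^2)}\,,\;\frac{\prt\Xi}{\prt(\om^2)}=-1+O(k)\;.
\ee

The function $\Xi$ can vanish only in a window $4uT-\rho^2=O(1)$. Below the
window, the state is pure, and above it, degenerate. Inside it, $\ka=2u+O(k)$,
so that ${\cal D}=D+O(k)$, where
\be
\label{D}
D\equiv\gm+4cu-\frac43\,u^2\;.
\ee

If $D>0$, then $G$ is strictly concave in $x$ inside the window, and only $x=0$
and $x=1$ can be minimizers. They exchange stability at the zero of
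$\int_0^1\Xi\,dx$. By Eq.~(\ref{dXi}), this zero is unique, and it lies at
\be
\label{T0}
T_0=\frac1{4u}\left(\rho^2+\frac78\,D\right)+O(\rho^{-2})\;.
\ee
If $D<0$, then $G$ is strictly convex in $x$. The unique minimizer leaves $x=1$
and reaches $x=0$ at the temperatures
\be
\label{Tn}
T_n=\frac{\rho^2+D}{4u}+O(\rho^{-2})\;,\qquad
T_d=\frac1{4u}\left(\rho^2+\frac34\,D\right)+O(\rho^{-2})\;,
\ee
respectively. Between them, it solves $\Xi=0$, which gives
\be
\label{wT}
(2w-1)^2=\frac{T_d-T}{T_d-T_n}+O(\rho^{-2})\;.
\ee
At $T_n$ and $T_d$, the entropy is continuous, while $dx/dT$, and with it the
specific heat, has a jump. By Eq.~(\ref{dXi}), all three temperatures increase
with $h$ and with $\om$.

It remains to consider $T\le2(u+1)$. Fix any $v_0>0$. For $v_0\le v\le2$,
\be
\label{lowT}
\psi(v)=\frac{v\rho}2+\frac{cv^2}4-T\ln2+o(1)\;.
\ee
The lower bound follows from the trial state polarized along the vector
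$(\om,0,h)$. For the upper bound, let $\xi$ be the Gibbs probability that a
pseudospin is opposite to this vector. The entropy per site is at most
$\ln2-\Lambda(1-2\xi)$. The state of two sites has weight at least $1-2\xi$ on
the polarized state, so that $|\lgl\sg_i^z\sg_j^z\rgl-c|\le2\sqrt{2\xi}$. Thus the
remainder in Eq.~(\ref{lowT}) does not exceed
$$
\max_{0\le\xi\le1}\left\{-v_0\rho\,\xi+2\sqrt{2\xi}
+2(u+1)\left[\ln2-\Lambda(1-2\xi)\right]\right\},
$$
which tends to zero as $\rho\to\infty$. Since $\psi+v^2/4$ is convex,
Eq.~(\ref{lowT}) can be differentiated, giving
$\psi'(v)=(\rho+cv)/2+o(1)$ on $[1/2,1]$.

Introduce
\be
\label{Tr}
T_r\equiv\frac{u-c/2}{4\ln2}\;,
\ee
which can be of either sign. Fix $0<\dlt<1/4$, and put $z=1-w$ and
$z_0=\dlt/[12(u+1)]$. For $z\ge z_0$, Eq.~(\ref{lowT}) gives
\be
\label{far}
G(w)-G(1)=\left[T-4T_r\,w(1-w)\right]\ln2+o(1)\;.
\ee
For $0<z\le z_0$, we use the formula for $\psi'$ on $[w,1]$, together with
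Eq.~(\ref{semi}) and the elementary bound
$$
\psi_0(z)=\frac{z\rho}2-T\ln\frac2{1+e^{-z\rho/T}}
\le\frac{z\rho}2-\frac13\min(T,z\rho)\;.
$$
This yields
\be
\label{near}
G(w)-G(1)\ge\frac13\min(T,z\rho)-z\left[4T_r\ln2+\frac z2+o(1)\right].
\ee
For large $\rho$, the square bracket is less than $u+1$. So the right-hand side
is always at least $-\dlt/12$. It is positive if $T\ge\dlt/2$, and also if
$T_r\le-\dlt/2$.

If $T\ge T_r+\dlt$, one of these two conditions holds. Expression (\ref{far}) is
then positive as well, since $T-4T_rw(1-w)\ge4w(1-w)\dlt\ge2z_0\dlt$. Hence the
state is pure. If $T\le T_r-\dlt$, then $G(1/2)-G(1)\le-\dlt\ln2+o(1)$, so the
minimizers have $z\ge z_0$. In that region,
$$
G(w)-G(1/2)=(2w-1)^2\,T_r\ln2+o(1)\;,
$$
which places them within $\dlt$ of $1/2$. Finally, if $T_r\ge2\dlt$ and
$|T-T_r|\le\dlt$, then Eq.~(\ref{near}) excludes $0<z\le z_0$, and every
minimizer other than $w=1$ is again within $\dlt$ of $1/2$. Collecting the three
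temperature ranges, we arrive at the following picture.

\vskip 2mm
{\bf Result 3.} {\it For every $u>0$ and $0<\dlt<1/4$, there is $\rho_0(u,\dlt)$
such that, for $\rho\ge\rho_0$ and every lattice of Sec.~2, the following holds.

(i) If $D\ge\dlt$, the state is pure for $\max(0,T_r+\dlt)<T<T_0$ and degenerate
for $T>T_0$. The transition at the temperature (\ref{T0}) is of first order.

(ii) If $D\le-\dlt$, the state is pure for $\max(0,T_r+\dlt)<T\le T_n$ and
degenerate for $T\ge T_d$. Both transitions (\ref{Tn}) are of second order, and
between them the weight follows Eq.~(\ref{wT}). In cases (i) and (ii), the
temperatures $T_0$, $T_n$, and $T_d$ increase with $h$ and with $\om$.

(iii) If $T_r\ge2\dlt$, then $|w-1/2|\le\dlt$ for $0<T\le T_r-\dlt$. On heating,
the weight passes from this neighborhood of $1/2$ to $w=1$ by a jump, within the
interval $|T-T_r|\le\dlt$.}

\section{Discussion}

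The heterophase double-well lattice has been analyzed with no decoupling of
correlations. Results 1 and 2 show that the first-order transition found
numerically in Ref.~[8], and its shift to higher temperatures by the field, are
properties of the Hamiltonian itself for $u\le1/6$. They hold for chains, planar
lattices, and three-dimensional lattices, including nonnegative interactions of
dipolar range. The mechanism is akin to that in compressible magnets [20], where
a global variable also multiplies the exchange. Here, however, no critical
singularity of the pseudospin system is required, and the transition persists in
any field.

Some restriction on $u$ in Result 1 is unavoidable. For $h=\om=0$ and $u\ge1/2$,
one has $G'(1)=u-\ep(1)/2>0$, so the pure state is unstable at every positive
temperature. For $u$ slightly below $1/2$, the mean-field analysis of Ref.~[7]
already gives continuous nucleation.

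In a strong field, Result 3 covers the region $u>1/2$ left open in Ref.~[8]. The
first-order transition splits into two second-order transitions when $u$ passes
the positive root of $D$,
\be
\label{ut}
u_t=\frac32\left(c+\sqrt{c^2+\frac\gm3}\,\right).
\ee
Without tunneling, $u_t>3$. Tunneling lowers this threshold, down to
$u_t=\sqrt{3\gm}/2$ when it dominates the field. The mean-field decoupling omits
the term $\gm K^2/4$ of $P$, and so gives $u_t=0$ in that case. For example, take
$h=0$, large $\om$, $u=1/4$, and a simple cubic lattice with nearest-neighbor
interactions. Then $D=1/12$, and there is one first-order transition, whereas
dropping $\gm$ gives $D=-1/12$ and two continuous ones. Correlations thus change
the order of the transition.

For $u>c/2$, the strong-field pure state occupies a temperature interval bounded
on both sides. The lower, reentrant, transition has an entropic origin. A phase
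of vanishing weight has entropy $\ln2$ per site in the model (\ref{G}), while
both phases of the degenerate state are polarized. At $T_r$, this entropy
compensates the energy $(u-c/2)/4$ gained by mixing. For $\om=0$ and $T>1/8$, the
second phase has $K<1$, so its imbalance vanishes with the field, as required in
Ref.~[8]. This includes the reentrant transition when $u>(1+\ln2)/2$. At lower
temperatures, forcing the second phase to be unpolarized in zero field would
define a different problem, which has not been treated here.

Several questions remain open. We have not determined the phase diagram in a
weak field for $u>1/6$ or for nonzero tunneling, nor in the immediate vicinity of
$u_t$. The constants $u_1$ and $\rho_0$ have been shown to exist but have not
been evaluated. For $u_1<u\le1/6$ in a weak field, we have proved a jump of the
weight, but not that it ends exactly at $1/2$. Lastly, the effective Hamiltonian
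(\ref{ham}) has been taken as given, and atomic vibrations enter only insofar as
they can be absorbed into temperature-independent interactions.

\begin{thebibliography}{99}

\bibitem{1}
O. Morsch and M. Oberthaler, Rev. Mod. Phys. {\bf 78}, 179 (2006).

\bibitem{2}
I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. {\bf 80}, 885 (2008).

\bibitem{3}
J. Sebby-Strabley, M. Anderlini, P.S. Jessen, and J.V. Porto,
Phys. Rev. A {\bf 73}, 033605 (2006).

\bibitem{4}
S. F\"olling et al., Nature {\bf 448}, 1029 (2007).

\bibitem{5}
V.I. Yukalov and E.P. Yukalova, Phys. Rev. A {\bf 78}, 063610 (2008).

\bibitem{6}
V.I. Yukalov, Phys. Rep. {\bf 208}, 395 (1991).

\bibitem{7}
V.I. Yukalov and E.P. Yukalova, {\it Mesoscopic disorder in double-well optical
lattices}, arXiv:1107.3694 (2011).

\bibitem{8}
V.I. Yukalov and E.P. Yukalova, {\it Double-well optical lattices with atomic
vibrations and mesoscopic disorder}, arXiv:1205.4529 (2012).

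\bibitem{9}
V.I. Yukalov and E.P. Yukalova, {\it Nanoscale phase separation in ferroelectric
materials}, arXiv:1612.03422 (2016).

\bibitem{10}
V.I. Yukalov and E.P. Yukalova, {\it Zeroth-order nucleation transition under
nanoscale phase separation}, arXiv:2112.09953 (2021).

\bibitem{11}
V.I. Yukalov and E.P. Yukalova, {\it Models of mixed matter},
arXiv:2303.04044 (2023).

\bibitem{12}
V.I. Yukalov and E.P. Yukalova, {\it Mesoscopic fluctuations in statistical
systems}, arXiv:2601.15782 (2026).

\bibitem{13}
R.B. Griffiths, J. Math. Phys. {\bf 8}, 478 and 484 (1967);
D.G. Kelly and S. Sherman, J. Math. Phys. {\bf 9}, 466 (1968).

\bibitem{14}
H.B. Callen, Phys. Lett. {\bf 4}, 161 (1963).

\bibitem{15}
M.E. Fisher, Phys. Rev. {\bf 162}, 480 (1967);
C.J. Thompson, Commun. Math. Phys. {\bf 24}, 61 (1971);
B. Simon, Commun. Math. Phys. {\bf 77}, 111 (1980).

\bibitem{16}
R.B. Griffiths, C.A. Hurst, and S. Sherman, J. Math. Phys. {\bf 11}, 790 (1970).

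\bibitem{17}
J.L. Lebowitz, Commun. Math. Phys. {\bf 35}, 87 (1974);
G.S. Sylvester, J. Stat. Phys. {\bf 15}, 327 (1976).

\bibitem{18}
C.M. Newman, Commun. Math. Phys. {\bf 41}, 1 (1975).

\bibitem{19}
Y.M. Park, J. Stat. Phys. {\bf 27}, 553 (1982);
R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491 (1986).

\bibitem{20}
C.P. Bean and D.S. Rodbell, Phys. Rev. {\bf 126}, 104 (1962);
A.I. Larkin and S.A. Pikin, Sov. Phys. JETP {\bf 29}, 891 (1969).

\end{thebibliography}

\end{document}
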